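# Simple central quotients of enveloping algebras of nongraded Lie algebras of Virasoro type

Claude

*Autonomous unpublished manuscript*

*Pham and Tan proved that the enveloping algebra of the Virasoro algebra becomes simple when the central element is set equal to a nonzero scalar. They conjectured an analogue for central extensions of the Lie algebra of vector fields on any smooth affine curve, which is in general nongraded. In this paper the conjecture is deduced from a simplicity criterion for Lie superalgebras spanned by local fields. The criterion also decides the corresponding question for complex Lie conformal superalgebras of countable dimension and for current algebras on irreducible affine varieties.*

## 1. INTRODUCTION

The enveloping algebra of an infinite dimensional Lie algebra can have very few two-sided ideals. Chari [C] showed that annihilators of Verma modules over affine algebras are centrally generated. Iyudu and Sierra [IS] proved that the central quotients of the enveloping algebra of the Virasoro algebra have just infinite growth. Petukhov and Sierra [PS] proved that the nonzero central quotients of its symmetric algebra are Poisson simple. Simplicity of the nonzero central quotients of the enveloping algebra was obtained by Biswal and Sierra [BS] for affine algebras, and recently by Pham and Tan [PT] for the Virasoro algebra.

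Here we settle the simplicity question for three families that are in general nongraded.

Let $\mathbb F$ be an algebraically closed field of characteristic zero. Unmarked tensor products are over $\mathbb F$. For superalgebras, ideals and submodules are $\mathbb Z_2$-graded, "homogeneous" refers to parity, and the sign rule is in force. If $z$ is a nonzero even central element of a Lie superalgebra $L$, put
$$U_z(L)=U(L)/(z-1),\qquad S_z(L)=S(L)/(z-1).\tag{1.1}$$
Other nonzero values of the central element are obtained by rescaling $z$.

*Vector fields on curves.* Let $C$ be a smooth irreducible affine curve, $A=\mathcal O(C)$, $W=\operatorname{Der}A$ and $\Omega=\Omega^1_A$. Choose a connection $\nabla$ on the line bundle $W$. It induces connections on all powers of $\Omega$, and hence an operator
$$\Theta=\nabla^3:\ W\to A\to\Omega\to\Omega\otimes_A\Omega,\qquad \Theta(u\partial_t)=(u'''+\text{lower order terms})\,dt^2.\tag{1.2}$$
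Let $\varphi$ be a linear form on $H^1_{dR}(C)=\Omega/dA$. Define $L_\varphi(C)=W\oplus\mathbb Fz$, with $z$ central, by
$$[x,y]=[x,y]_W+\varphi(\langle\Theta x,y\rangle)z.\tag{1.3}$$
The coefficient of $z$ equals $\varphi(\nabla x\cdot d\nabla y)$. It is a 2-cocycle because $\nabla:W\to A$ is a 1-cocycle and $\varphi(a\,db)$ is an invariant skew form on $A$. These are the Krichever–Novikov algebras [KN, Sch]. For $C=\mathbb G_m$ and $\varphi\neq0$ one gets the Virasoro algebra. Only the leading term of $\Theta$ will be used, so one may equally define (1.3) with a projective connection.

*Lie conformal superalgebras.* Let $R$ be a Lie conformal superalgebra with products $r_{(j)}s$, $j\ge0$ (see [K]). To include twisted algebras, let $R=\bigoplus_{\gamma\in G}R^\gamma$ be graded by an abelian group $G$, possibly trivial, with $\partial$ of degree zero. Let $\tilde A=\bigoplus_{\gamma\in G}A^\gamma$ be a graded commutative domain with all $A^\gamma\ne0$ and with a derivation $\partial$ of degree zero. Assume that $A=A^0$ has no nonzero proper $\partial$-stable ideal and that $\partial A\neq0$. Set
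$$M=\bigoplus_{\gamma\in G}R^\gamma\otimes A^\gamma,\qquad \hat\partial=\partial\otimes1+1\otimes\partial,\qquad L(R,\tilde A)=M/\hat\partial M.\tag{1.4}$$
The bracket of $L(R,\tilde A)$ is induced by the operators
$$\rho(r\otimes a)(s\otimes b)=\sum_{j\ge0}r_{(j)}s\otimes\frac{\partial^ja}{j!}\,b.\tag{1.5}$$
For $G=0$, $\tilde A=\mathbb F[t^{\pm1}]$ and $\partial=d/dt$, this is the usual coefficient algebra $\operatorname{Lie}R$.

*Current algebras.* Let $\mathfrak g$ be a finite dimensional simple Lie algebra with Killing form $(\,,)$. Let $A$ be a finitely generated commutative domain and $\varphi$ a linear form on $\Omega^1_A/dA$. Define $\mathfrak g_\varphi(A)=(\mathfrak g\otimes A)\oplus\mathbb Fz$, with $z$ central, by
$$[x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\varphi(b\,da)z.\tag{1.6}$$
Laurent polynomial rings give the toroidal case.

Conjecture 5.6 of [PT] concerns the first family. It predicts that a single condition governs both the simplicity of $U_z(L_\varphi(C))$ and the Poisson simplicity of $S_z(L_\varphi(C))$. We prove that each holds exactly when $\varphi\ne0$.

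Our method has a parallel in the work of Su and Zhou [SZ] on the nongraded Witt type algebras of Xu [X]. In the absence of a torus, they decompose a module into generalized weight spaces for locally finite operators, and use down-grading operators to pass to true weight vectors. We apply two similar steps to the operator that multiplies a test function by a fixed function $h$. Its generalized weights separate the factors of a product in $S_z(L)$, and the associated down-grading operators carry each factor into the center. The notion of locality is the standard one [K, BD], and the finite differences that occur are related to the differentiators of Billig and Futorny [BF].

Section 2 states the general criterion, Theorem 2.3, and its applications, Theorems 2.4–2.6. Sections 3 and 4 contain the proofs.

## 2. PRELIMINARIES AND MAIN RESULTS

Let $L$ and $z$ be as in (1.1). Fix a commutative domain $A$ over $\mathbb F$ with fraction field $K$, an element $h\in A\setminus\mathbb F$, and a possibly empty set $\mathcal D$ of derivations of $A$.

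A *field* is a linear map $f:A\to L$. It is *central* if $f(A)\subset\mathbb Fz$. For $a\in A$, $x\in L$ and $D\in\mathcal D$, define new fields by
$$(af)(b)=f(ab),\qquad (x\cdot f)(b)=[x,f(b)],\qquad(\hat Df)(b)=-f(Db).\tag{2.1}$$
The actions of $A$ and $L$ commute, and $\hat D(af)=a\hat Df+(Da)f$. We call $f$ *torsion* if $af=0$ for some $a\neq0$.

For an $A$-module $Y$, let $A$ act on $\operatorname{Hom}_{\mathbb F}(A,Y)$ through $Y$, and define
$$(H\psi)(a)=\psi(ha).\tag{2.2}$$
We say that $\psi$ has *generalized weight* $\beta$ if $(H-\beta)^m\psi=0$ for some $m$. For two fields $g,f$ put $\psi_{g,f}(a)=g(a)\cdot f$. Then
$$\big((H-h)^m\psi_{g,f}\big)(a)(b)=\sum_{i=0}^m(-1)^{m-i}\binom mi\,[g(h^ia),f(h^{m-i}b)].\tag{2.3}$$
The pair $(g,f)$ is *local* if $\psi_{g,f}$ has generalized weight $h$. For $A=\mathbb F[t^{\pm1}]$ and $h=t$, this is locality of formal distributions.

**Definition 2.1.** *A local system for $(L,z)$ is a $\mathbb Z_2$-graded space $\mathcal C$ of pairwise local fields, stable under the operations (2.1), whose values together with $z$ span $L$. Let $\mathcal C^{(0)}$ be its subspace of central fields, and put*
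$$V=K\otimes_A\mathcal C,\qquad V^{(0)}=K\otimes_A\mathcal C^{(0)}.\tag{2.4}$$
*Let $B$ be the algebra of operators on $V$ generated by $K$, $L$ and the $\hat D$ for $D\in\mathcal D$. The system is nondegenerate if*

(N1) *every $x\in L\setminus\mathbb Fz$ acts nontrivially on $V$;*

(N2) *every nonzero $B$-submodule of $V$ has nonzero intersection with $V^{(0)}$.*

Note that $V^{(0)}$ is a $B$-submodule, and that a field has nonzero image in $V$ exactly when it is not torsion.

For comparison we record the closest earlier results. They are not used in our proofs.

**Theorem 2.2.** *Let $\mathbb F=\mathbb C$ and let $z$ be a nonzero central element of $L$.*

*(1)* [BS] *If $L$ is an affine Kac–Moody algebra, then $U_z(L)$ is simple.*

*(2)* [PS, PT] *If $L$ is the Virasoro algebra, then $S_z(L)$ is Poisson simple and $U_z(L)$ is simple.*

Our general criterion gives more than simplicity.

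**Theorem 2.3.** *Suppose that $(L,z)$ has a nondegenerate local system. Then every nonzero submodule of $U_z(L)$ or $S_z(L)$ under the adjoint action of $L$ contains $1$. In particular, $U_z(L)$ is simple with supercenter $\mathbb F$, and $S_z(L)$ is Poisson simple.*

Part (1) of the next theorem settles the conjecture of Pham and Tan.

**Theorem 2.4.** *Let $C$ be a smooth irreducible affine curve.*

*(1) For $L=L_\varphi(C)$ the following are equivalent: (i) $\varphi\ne0$; (ii) the central extension does not split; (iii) $S_z(L)$ is Poisson simple; (iv) $U_z(L)$ is simple.*

*(2) Let $\tilde L=W\oplus H^1_{dR}(C)$ be the central extension given by the class of $\langle\Theta x,y\rangle$, and let $0\neq\zeta\in H^1_{dR}(C)$. Every two-sided ideal of $U(\tilde L)[\zeta^{-1}]$ is generated by its intersection with $S(H^1_{dR}(C))[\zeta^{-1}]$.*

A *nonnegative weight grading* of a Lie conformal superalgebra is a decomposition $R=\bigoplus_{\Delta\in\mathbb R_{\ge0}}R_\Delta$ into superspaces such that
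$$\partial R_\Delta\subset R_{\Delta+1},\qquad (R_\Delta)_{(j)}R_{\Delta'}\subset R_{\Delta+\Delta'-j-1}.$$

**Theorem 2.5.** *Let $R$ be a Lie conformal superalgebra, and let $\kappa\in R$ be a nonzero even element with $\partial\kappa=0$.*

*(1) Suppose $\dim_{\mathbb F}R<|\mathbb F|$. Let $L=\operatorname{Lie}R$ and let $z$ be the class of $\kappa\otimes t^{-1}$. The following are equivalent: (i) every nonzero ideal of $L$ contains $z$; (ii) $S_z(L)$ is Poisson simple; (iii) $U_z(L)$ is simple.*

*(2) Suppose that every nonzero ideal of $R$ contains $\kappa$. Suppose also that either $\partial=\omega_{(0)}$ for some $\omega\in R$, or $R$ has a nonnegative weight grading with $\kappa\in R_0$. Let $L=L(R,\tilde A)$, and let $\chi$ be an even linear form on the center $Z$ of $L$ which is nonzero on the image of $\kappa\otimes A$. Then the quotient of $U(L)$ by the relations $x=\chi(x)$, $x\in Z$, is simple. The corresponding quotient of $S(L)$ is Poisson simple.*

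**Theorem 2.6.** *For $L=\mathfrak g_\varphi(A)$ the following are equivalent: (i) $\varphi(a\Omega^1_A)\ne0$ for all nonzero $a\in A$; (ii) $S_z(L)$ is Poisson simple; (iii) $U_z(L)$ is simple.*

The condition on ideals in Theorem 2.5(2) holds whenever $R$ is a nonsplit central extension of a simple Lie conformal superalgebra by $\mathbb F\kappa$. Thus, at nonzero central charge, the theorem covers:

- the Neveu–Schwarz and Ramond algebras, and the $N=2$, $N=3$ and small $N=4$ superconformal algebras;
- the algebra $W_{1+\infty}$ and its matrix versions;
- the derived affine algebras, twisted or not;
- the generalized Virasoro algebras [PZ], for which $A=\mathbb F[\Gamma]$ with $\Gamma$ a nonzero subgroup of $\mathbb F$.

In each case, every nonzero module with such a central character has a centrally generated annihilator.

The equivalence in Theorem 2.5(1) fails for general Lie algebras. Let $L$ be the first Weyl algebra with the commutator bracket, and let $z=1$. Every nonzero Lie ideal contains $z$, but $U_z(L)$ maps onto the Weyl algebra with nonzero kernel.

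## 3. PROOF OF THEOREM 2.3

We need two standard facts.

**Lemma 3.1.** *(1) If a subspace is stable under a linear operator and contains a sum of generalized eigenvectors with distinct eigenvalues, then it contains each of them.*

*(2) Let $Y$ be a module over an associative superalgebra, and let $Y_0$ be a submodule that meets every nonzero submodule nontrivially. For any superspace $Y'$, the submodule $Y_0\otimes Y'$ has the same property in $Y\otimes Y'$.*

*Proof.* Part (1) follows from the Chinese remainder theorem. For (2), take a nonzero homogeneous element $\sum y_i\otimes y_i'$ of a submodule, with the $y'_i$ homogeneous and linearly independent. If $y_k\notin Y_0$, apply a homogeneous $b$ with $0\ne by_k\in Y_0$. The result is nonzero and has fewer coefficients outside $Y_0$. Repeat. ∎

Symmetrization $S(L)\to U(L)$ is an isomorphism of $L$-modules and commutes with multiplication by $z$. It therefore induces an isomorphism of $L$-modules $S_z(L)\to U_z(L)$ that fixes $1$. So it suffices to consider a nonzero submodule $N$ of $S_z(L)$.

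Let $\mu:L^{\otimes n}\to S_z(L)$ be multiplication. The images of these maps increase with $n$ and exhaust $S_z(L)$. Take a nonzero homogeneous $w\in N$ and write $w=\mu(P)$, with $P\in L^{\otimes n}$ homogeneous and supersymmetric and with $n$ minimal. We may assume $n\ge1$. By minimality,
$$P\text{ has nonzero image in }(L/\mathbb Fz)^{\otimes n}.\tag{3.1}$$

Since $\mathbb F$ is algebraically closed, $A^{\otimes n}$ is a domain. Let $\mathbb K$ be its fraction field, and let $h_i\in A^{\otimes n}$ be $h$ placed in the $i$-th factor. The $h_i$ are distinct because $h\notin\mathbb F$.

We regard $\mathcal C^{\otimes n}$ as a subspace of $\operatorname{Hom}(A^{\otimes n},L^{\otimes n})$ and put
$$T=\{X\in\mathcal C^{\otimes n}\mid\mu(X(A^{\otimes n}))\subset N\},\qquad\mathcal V=\mathbb K\otimes_{A^{\otimes n}}\mathcal C^{\otimes n}.\tag{3.2}$$
Let $\mathcal T$ be the $\mathbb K$-span of the image of $T$ in $\mathcal V$. The module $V^{\otimes n}$ is free over the domain $K^{\otimes n}$, so it embeds in $\mathcal V$.

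The space $T$ is $\mathbb Z_2$-graded. It is stable under $A^{\otimes n}$, under each $\hat D$ acting in any one factor, and under the diagonal action of $L$. These operations extend to $\mathcal V$ and preserve $\mathcal T$. Write $x_{[i]}$ for the action of $x\in L$ in the $i$-th factor. It is $\mathbb K$-linear.

**Claim 1.** $\mathcal T\cap V^{\otimes n}\ne0$.

By (N1), $L/\mathbb Fz$ embeds in $\operatorname{End}V$, so $(L/\mathbb Fz)^{\otimes n}$ embeds in $\operatorname{End}V^{\otimes n}$. By (3.1), there are homogeneous $g_1,\dots,g_n\in\mathcal C$ such that
$$X=P\cdot(g_1\otimes\cdots\otimes g_n)\in\mathcal C^{\otimes n}\tag{3.3}$$
has nonzero image in $V^{\otimes n}$. Here $P$ acts factor by factor.

Define a linear map $\Psi:A^{\otimes n}\to N$ by
$$\Psi(a_1\otimes\cdots\otimes a_n)=\operatorname{ad}g_1(a_1)\cdots\operatorname{ad}g_n(a_n)\,w.\tag{3.4}$$
Write $P$ as a sum of tensor products of homogeneous elements, and expand (3.4) by the Leibniz rule. Then $\Psi=\Psi_0+\Psi_1$, where $\Psi_0$ collects the terms in which the $n$ operators act on $n$ different factors. By the supersymmetry of $P$ and the skew symmetry of the bracket,
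$$\Psi_0=\pm\,n!\ \mu\circ X.\tag{3.5}$$

In each of the finitely many terms of $\Psi_1$, some factor $x$ receives at least two operators. Taking the two innermost ones, we find $i<j$ such that the term depends on $a_i$ and $a_j$ only through
$$[g_i(a_i),[g_j(a_j),x]]=\pm[g_i(a_i),(x\cdot g_j)(a_j)].$$
The pair $(g_i,x\cdot g_j)$ is local. By (2.3), the term vanishes on $(h_i-h_j)^mA^{\otimes n}$ for large $m$.

Put $\delta=\prod_{i<j}(h_i-h_j)\ne0$. For large $m$, the maps $\Psi$ and $\Psi_0$ agree on $\delta^mA^{\otimes n}$. Hence $\delta^mX\in T$ by (3.5), and its image in $V^{\otimes n}$ is nonzero. This proves Claim 1.

**Claim 2.** $x_{[i]}\mathcal T\subset\mathcal T$ for all $x\in L$ and all $i$.

Let $v\in\mathcal T$ and $g\in\mathcal C$. Define $\psi_i\in\operatorname{Hom}_{\mathbb F}(A,\mathcal V)$ by $\psi_i(a)=g(a)_{[i]}v$. The operator $H$ of (2.2) acts $\mathbb K$-linearly on this space. The vector $v$ involves only finitely many fields, so locality gives
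$$(H-h_i)^m\psi_i=0\quad\text{for large }m.\tag{3.6}$$
Thus $\psi_1,\dots,\psi_n$ have the distinct generalized weights $h_1,\dots,h_n$.

Since $\mathcal T$ is stable under the diagonal action, the sum of the $\psi_i$ lies in the $H$-stable subspace $\operatorname{Hom}_{\mathbb F}(A,\mathcal T)$. By Lemma 3.1(1), each $\psi_i$ lies there. The elements $g(a)$ span $L$ modulo $\mathbb Fz$, and $z$ acts as zero. Claim 2 follows.

**Claim 3.** $\mathcal T\cap(V^{(0)})^{\otimes n}\neq0$.

For $0\le i\le n$, put
$$\mathcal T_i=\mathcal T\cap\big((V^{(0)})^{\otimes i}\otimes V^{\otimes(n-i)}\big).$$
Claim 1 says that $\mathcal T_0\ne0$. For $i<n$, Claim 2 shows that $\mathcal T_i$ is stable under $B$ acting in the $(i+1)$-th factor. By (N2) and Lemma 3.1(2), $\mathcal T_i\ne0$ implies $\mathcal T_{i+1}\ne0$. Hence $\mathcal T_n\neq0$.

**Claim 4.** $1\in N$.

Take $0\ne v\in\mathcal T_n$. After multiplying by a nonzero element of $A^{\otimes n}$, we may assume that $v$ is the image both of some $X'\in T$ and of some $X''\in(\mathcal C^{(0)})^{\otimes n}$. Then $cX'=cX''$ for some nonzero $c\in A^{\otimes n}$.

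The element $cX''$ lies in $T$, and it is nonzero because $cv\ne0$. It is therefore a nonzero map $A^{\otimes n}\to\mathbb Fz^{\otimes n}$. By (3.2), $1=\mu(z^{\otimes n})\in N$.

Finally, two-sided ideals of $U_z(L)$ and Poisson ideals of $S_z(L)$ are adjoint submodules. So is the line spanned by a homogeneous supercentral element. The remaining assertions of Theorem 2.3 follow. ∎

## 4. PROOFS OF THEOREMS 2.4–2.6

We first note a necessary condition:
$$\text{if }U_z(L)\text{ is simple or }S_z(L)\text{ is Poisson simple, then every nonzero ideal of }L\text{ contains }z.\tag{4.1}$$
Indeed, let $I$ be a nonzero ideal with $z\notin I$. By the PBW theorem, $U_z(L/I)$ and $S_z(L/I)$ are nonzero proper quotients of $U_z(L)$ and $S_z(L)$.

### Proof of Theorem 2.4

(1) By (4.1), each of (iii) and (iv) implies (ii). Clearly (ii) implies (i). So assume $\varphi\neq0$. We construct a nondegenerate local system with $\mathcal D=\emptyset$ and any $h\in A\setminus\mathbb F$.

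First we show that
$$\text{for }0\ne\omega\in\Omega,\text{ the field }b\mapsto\varphi(b\omega)z\text{ is not torsion.}\tag{4.2}$$
Let $I=\{a\in A\mid\varphi(a\Omega)=0\}$. This is a proper ideal of $A$. For $x\in W$ and $\eta\in\Omega$ we have
$$x(a)\eta=\langle\eta,x\rangle\,da=d(a\langle\eta,x\rangle)-a\,d\langle\eta,x\rangle,$$
so $I$ is stable under $W$. At any point of $C$, a suitable vector field lowers every positive order of vanishing. Hence a nonzero $W$-stable ideal has no zeros, and $I=0$. Since $\Omega$ is invertible, every nonzero submodule of $\Omega$ contains $a\Omega$ for some $a\ne0$. This gives (4.2).

Let $\mathcal C$ consist of the fields
$$f_{D,E}(b)=D(b)+\varphi(E(b))z,\tag{4.3}$$
where $D:A\to W$ and $E:A\to\Omega$ are differential operators. This space is stable under $A$ and $L$, and its values span $L$.

Let $\partial=d/dh$, a derivation of $K$, and write $a^{(p)}=\partial^pa$. Consider an expression $\beta(a,b)=\sum_{p+q\le m}c_{pq}a^{(p)}b^{(q)}$ with $c_{pq}\in K$. The Leibniz rule gives
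$$\sum_{i=0}^m(-1)^{m-i}\binom mi\beta(h^ia,h^{m-i}b)=m!\sum_{p+q=m}(-1)^qc_{pq}\,ab.\tag{4.4}$$
Before $\varphi$ is applied, both components of the bracket of two fields (4.3) are such expressions, multiplied by $\partial$ and $dh$ respectively. Taking $m$ larger than their total orders shows that $\mathcal C$ is a local system.

A field $f_{D,E}$ with $D\neq0$ is not torsion, as its leading coefficient shows. If $x,y\in W$ are nonzero, then $b\mapsto[x,by]_W$ is a differential operator of order exactly one. This proves (N1).

For (N2), take a nonzero $B$-submodule of $V$. It contains the nonzero image of some $f=f_{D,E}$. If $D=0$, this image lies in $V^{(0)}$. Otherwise write
$$D(b)=\Big(\sum_{j=0}^rd_jb^{(j)}\Big)\partial,\qquad d_j\in K,\quad d_r\ne0.$$
Choose $0\ne x=u\partial\in W$ and put $m=r+3$. The expression $[ax,D(b)]_W$ has total order at most $r+1$. By (1.2), the expression $\langle\Theta(ax),D(b)\rangle$ has total order $m$, and its only term of that order is $ud_r\,a'''b^{(r)}dh$. By (4.4), the field
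$$\sum_{i=0}^m(-1)^{m-i}\binom mi h^{m-i}\big((h^ix)\cdot f\big)\tag{4.5}$$
is therefore $b\mapsto\varphi(b\omega)z$, where $\omega=(-1)^rm!\,ud_r\,dh$ is a nonzero element of $\Omega$. By (4.2), its image is a nonzero element of $V^{(0)}$ lying in the given submodule. This proves (N2), and Theorem 2.3 gives (iii) and (iv).

(2) Put
$$\Lambda=S(H^1_{dR}(C))[\zeta^{-1}],\qquad\mathcal U=U(\tilde L)[\zeta^{-1}],\qquad\mathcal U^e=\mathcal U\otimes_\Lambda\mathcal U^{op}.$$
By the PBW theorem, $\mathcal U$ is free over $\Lambda$. Let $u_1,\dots,u_k$ be distinct members of a basis. We claim that
$$Y=\mathcal U^{\oplus k}/\mathcal U^e(u_1,\dots,u_k)=0.\tag{4.6}$$

Suppose not. The $\mathcal U^e$-module $Y$ is finitely generated, so it has a simple quotient. By Schur's lemma, the image of $\Lambda$ in the endomorphism ring of this quotient generates a field. Let $\mathbb F'$ be an algebraic closure of that field. Then $\mathbb F'\otimes_\Lambda Y\ne0$.

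On the other hand, $\mathbb F'\otimes_\Lambda\mathcal U=U_z(L_{\varphi'}(C_{\mathbb F'}))$ for a linear form $\varphi'$ with $\varphi'(\zeta)\neq0$. By the proof of (1) and Theorem 2.3, this algebra is simple with center $\mathbb F'$. The images of the $u_j$ in it are linearly independent. The Jacobson density theorem then gives $\mathbb F'\otimes_\Lambda Y=0$, a contradiction.

By (4.6), for each $i$ some element of $\mathcal U^e$ sends $u_j$ to $\delta_{ij}$ for all $j$. Hence an ideal that contains $\sum\lambda_ju_j$, with $\lambda_j\in\Lambda$, contains every $\lambda_j$. ∎

### Proof of Theorem 2.5

Use the notation (1.4), (1.5), and choose $h\in A$ with $\partial h\ne0$. Let $Q$ be the fraction field of $\tilde A$. The operators $\rho$ extend $Q$-linearly to $R\otimes Q$. For $r\in R^\gamma$ and $u\in A^\gamma$, the Leibniz rule gives
$$\sum_{i=0}^m\binom mi(-h)^{m-i}\rho(r\otimes h^iu)=r_{(m)}\otimes u(\partial h)^m+\sum_{j>m}r_{(j)}\otimes u_{j,m}\tag{4.7}$$
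for some $u_{j,m}\in A^\gamma$. Only finitely many $r_{(j)}$ act nontrivially on a given vector. Taking $u\ne0$ and using descending induction on $m$, we obtain:
$$\text{a }Q\text{-subspace of }R\otimes Q\text{ is stable under }\rho(M)\iff\text{it is stable under all }r_{(j)}\otimes1.\tag{4.8}$$

Put $L'=L$ in part (1) and $L'=L/\ker\chi$ in part (2). Let $\pi:M\to L'$ be the projection. For $f\in M$ define a field by $\Phi(f)(b)=\pi(bf)$. The map $\Phi$ is $A$-linear, and
$$\pi(g)\cdot\Phi(f)=\Phi(\rho(g)f),\qquad\Phi(\hat\partial f)=-\Phi(f)\circ\partial.\tag{4.9}$$
For large $m$, the right side of (4.7) kills a given $f$, whatever $u$ is. Hence $\mathcal C=\Phi(M)$ consists of pairwise local fields, and it is a local system with $\mathcal D=\{\partial\}$.

Note also that $\partial\kappa=0$ implies $\kappa_{(j)}r=r_{(j)}\kappa=0$ for all $r$ and $j$.

*Part (1).* Here $A=\mathbb F[t^{\pm1}]$ and $Q=K=\mathbb F(t)$. The formulas
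$$\epsilon(r\otimes t^{-k-1})=\partial^kr/k!,\qquad\epsilon(r\otimes t^k)=0\qquad(k\ge0)\tag{4.10}$$
define a linear map $\epsilon:L\to R$. So $r\mapsto\pi(r\otimes t^{-1})$ is injective, and in particular $z\ne0$. By (4.1), each of (ii) and (iii) implies (i).

Assume (i). Then the center of $L$ is $\mathbb Fz$. If $r$ is an $\mathbb F[\partial]$-torsion element, then $r_{(j)}=0$ for all $j$. Thus $\pi(r\otimes t^{-1})$ is central, and $r\in\mathbb F\kappa$. It follows that $R/\mathbb F\kappa$ is torsion-free over $\mathbb F[\partial]$.

We show that $\Phi$ is injective. Suppose $\Phi(f)=0$. After multiplying by a power of $t$, write $f=\sum_{i=0}^ds_i\otimes t^i$. For $k\ge d$, apply $k!\,\epsilon$ to $\Phi(f)(t^{-k-1})$ and cancel $\partial^{k-d}$ in $R/\mathbb F\kappa$. This gives
$$\sum_{i=0}^dk(k-1)\cdots(k-i+1)\,\partial^{d-i}s_i\in\mathbb F\kappa\qquad(k\ge d).$$
The coefficients are polynomials in $k$ of distinct degrees, so all $s_i$ lie in $\mathbb F\kappa$. Thus $f=\kappa\otimes a$ and $\Phi(f)(b)=\operatorname{Res}(ab)z$, which forces $a=0$.

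Therefore $V=R\otimes K$. Condition (N1) follows from (4.9), since the center of $L$ is $\mathbb Fz$.

For (N2), let $Y$ be a nonzero $B$-submodule of $R\otimes K$. We show that $\kappa\otimes1\in Y$.

For $c\in\mathbb F$, let $\tau_c$ act on $R\otimes K$ by $t\mapsto t+c$. By (4.8), $\tau_cY$ is stable under $\rho(M)$. Hence $\pi(\tau_cY\cap M)$ is an ideal of $L$, and it is nonzero because $\Phi$ is injective. By (i) it contains $z$. Applying $\tau_{-c}$, we find $g_c\in R\otimes K$ with
$$\hat\partial g_c\equiv\kappa\otimes(t-c)^{-1}\pmod Y.\tag{4.11}$$

Suppose $\kappa\otimes1\notin Y$. Since $\dim_K(R\otimes K)<|\mathbb F|$, there is a relation
$$\sum_{c\in\Sigma}\alpha_cg_c+\kappa\otimes\beta\equiv0\pmod Y,$$
where $\Sigma$ is finite and nonempty, $\alpha_c\in K^\times$ and $\beta\in K$. Choose $\Sigma$ minimal and normalize one $\alpha_c$ to be $1$. Applying $\hat\partial$ and using (4.11), we get
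$$\sum_{c\in\Sigma}\alpha_c'g_c+\kappa\otimes\Big(\beta'+\sum_{c\in\Sigma}\frac{\alpha_c}{t-c}\Big)\equiv0\pmod Y.\tag{4.12}$$
By minimality, every $\alpha_c$ is constant. Then $\beta'=-\sum\alpha_c/(t-c)$. This is impossible, because all residues of the derivative of a rational function vanish. So (N2) holds, and Theorem 2.3 gives (ii) and (iii).

*Part (2).* Let $z\in L'$ be the class of an even central element on which $\chi$ equals $1$. The two quotients in question are $U_z(L')$ and $S_z(L')$.

Put $\varphi(a)=\chi(\kappa\otimes a)$. This form is nonzero and vanishes on $\partial A$. So $\{a\mid\varphi(aA)=0\}$ is a proper $\partial$-stable ideal, and is therefore zero. Hence
$$\text{for }0\neq a\in A,\text{ the central field }\Phi(\kappa\otimes a):b\mapsto\varphi(ab)z\text{ is not torsion.}\tag{4.13}$$

Let $\mathcal E$ be the unital algebra of operators on $R$ generated by all $r_{(j)}$. We claim that
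$$\text{every nonzero }\mathcal E\text{-submodule of }R\text{ contains }\kappa.\tag{4.14}$$
If $\partial=\omega_{(0)}$, then $\mathcal E$-submodules are ideals and there is nothing to prove.

Suppose instead that $R$ has a nonnegative weight grading. Let $s\ne0$ be homogeneous and of a single weight. The ideal generated by $s$ is $\sum_{i\ge0}\partial^i\mathcal Es$, and it contains $\kappa$. The space $\mathcal Es$ is graded by weight, and $\partial R$ has no component of weight zero. Thus $\kappa\in\mathcal Es$.

Now take, in a nonzero $\mathcal E$-submodule, a nonzero homogeneous element with the fewest weight components. Apply a homogeneous operator of a single weight that sends one component to $\kappa$. The result is $\kappa+s'$, where $s'$ has no component of weight zero. If $s'\neq0$, apply a second such operator sending one component of $s'$ to $\kappa$. This operator has nonzero weight, so it kills $\kappa$. We get a nonzero element with fewer components, a contradiction. So $s'=0$, which proves (4.14).

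Let $f\in M$ be nonzero and homogeneous. Let $Y$ be the smallest subspace of $M$ that contains $f$ and is stable under $A$ and $\rho(M)$. By (4.8), (4.14) and Lemma 3.1(2), the $Q$-span of $Y$ in $R\otimes Q$ contains $\kappa\otimes1$.

Each $A^\gamma$ has rank one over $A$, since multiplication by a nonzero element of $A^{-\gamma}$ embeds it in $A$. Hence
$$R\otimes Q=Q\otimes_K(K\otimes_AM).$$
It follows that $\kappa\otimes1$ already lies in the $K$-span of $Y$. Thus $\kappa\otimes a\in Y$ for some nonzero $a\in A$.

By (4.9) and (4.13), this proves (N2). It also shows that $\Phi(f)$ is not torsion for any $f\neq0$. If $x=\pi(g)\notin\mathbb Fz$, then the class of $g$ in $L$ is not central, so $\rho(g)f\ne0$ for some $f$. Then $x\cdot\Phi(f)$ is not torsion, which proves (N1). Theorem 2.3 completes the proof. ∎

### Proof of Theorem 2.6

If $a\ne0$ and $\varphi(a\Omega^1_A)=0$, then $\mathfrak g\otimes aA$ is a nonzero ideal that does not contain $z$. By (4.1), each of (ii) and (iii) implies (i).

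Assume (i). Then $A\neq\mathbb F$. Take any $h\in A\setminus\mathbb F$ and $\mathcal D=\emptyset$. The fields
$$f_{\xi,\omega}(b)=b\xi+\varphi(b\omega)z,\qquad\xi\in\mathfrak g\otimes A,\quad\omega\in\Omega^1_A,$$
form a local system, since (2.3) vanishes for $m=2$. Condition (N1) holds because $\mathfrak g\otimes A$ is centerless and torsion-free.

Let $c_1,\dots,c_k$ generate $A$. For at least one $c=c_i$, the field $f_{0,dc}$ is not torsion. Otherwise a product of nonzero annihilators of these $k$ fields would contradict (i).

The fields with $\xi=0$ are central. If $\xi\ne0$, choose $x\in\mathfrak g$ such that $a=(x,\xi)\in A$ is nonzero. By (1.6),
$$(x\otimes c)\cdot f_{\xi,\omega}-c\,\big((x\otimes1)\cdot f_{\xi,\omega}\big)=a\,f_{0,dc}.\tag{4.15}$$
This field is central and not torsion. So (N2) holds, and Theorem 2.3 gives (ii) and (iii). ∎

## References

[BD] A. Beilinson, V. Drinfeld, *Chiral Algebras*, Colloquium Publications, Vol. **51**, AMS, Providence RI, 2004.

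[BF] Y. Billig, V. Futorny, "Classification of irreducible representations of Lie algebra of vector fields on a torus," *J. Reine Angew. Math.*, **720** (2016), 199–216.

[BS] R. Biswal, S. J. Sierra, "Ideals in enveloping algebras of affine Kac–Moody algebras," arXiv preprint, 2021.

[C] V. Chari, "Annihilators of Verma modules for Kac–Moody Lie algebras," *Invent. Math.*, **81** (1985), 47–58.

[IS] N. K. Iyudu, S. J. Sierra, "Enveloping algebras with just infinite Gelfand–Kirillov dimension," *Ark. Mat.*, **58** (2020), 285–306.

[K] V. G. Kac, *Vertex Algebras for Beginners*, 2nd ed., University Lecture Series, Vol. **10**, AMS, Providence RI, 1998.

[KN] I. M. Krichever, S. P. Novikov, "Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons," *Funct. Anal. Appl.*, **21** (1987), 126–142.

[PS] A. V. Petukhov, S. J. Sierra, "The Poisson spectrum of the symmetric algebra of the Virasoro algebra," *Compos. Math.*, **159** (2023), 933–984.

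[PT] T. A. Pham, H. Tan, "Nonzero central quotients of the Virasoro enveloping algebra are simple," arXiv:2611.33310, 2026.

[PZ] J. Patera, H. Zassenhaus, "The higher rank Virasoro algebras," *Comm. Math. Phys.*, **136** (1991), 1–14.

[Sch] M. Schlichenmaier, *Krichever–Novikov Type Algebras: Theory and Applications*, De Gruyter, Berlin, 2014.

[SZ] Y. Su, J. Zhou, "Some representations of nongraded Lie algebras of generalized Witt type," *J. Alg.*, **246** (2001), 721–738.

[X] X. Xu, "New generalized simple Lie algebras of Cartan type over a field with characteristic 0," *J. Alg.*, **224** (2000), 23–58.
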